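\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[colorlinks,citecolor=blue,linkcolor=red,urlcolor=blue]{hyperref}
\usepackage[left=1.2in,right=1.2in,bottom=1.5in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\per}{\mathrm{per}}

\begin{document}

\title[Eigenvalues in perforated domains]{Convergence rates of eigenvalues in perforated domains: a short variational proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Shen and Zhuge on the Dirichlet Laplacian in a domain perforated with period $\e$ by holes of size $\e\eta$: the two-term expansion of the $k$th eigenvalue holds with error $Ck^\alpha\e\eta^{(d-2)/2}$, whatever the spectral gaps. Both the upper and the lower bound follow from the minimax principle and one family of trial functions. We need neither regularity theory for degenerate equations nor prior convergence of the spectrum. For small $\e$, the holes may meet the boundary in an arbitrary way.
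\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivations and main result}
The study of the Dirichlet spectrum of a domain with many small holes, known as the crushed ice problem, is a classical part of homogenization theory; see \cite{RT75}, and \cite{KP18} for error estimates when the holes have critical size. We consider periodic holes of any relative size and the problem
\begin{equation}\label{eq.main}
-\Delta\psi=\lambda\psi\quad\text{in }\Omega_{\eta,\e},\qquad \psi\in H^1_0(\Omega_{\eta,\e}).
\end{equation}
Its eigenvalues, repeated according to multiplicity, are $\lambda^1_{\eta,\e}\le\lambda^2_{\eta,\e}\le\cdots$.

The setting is that of \cite{SZ25}. Let $d\ge3$, $Y=[0,1]^d$ and $0<\e,\eta\le1$. Fix bounded $C^{1,1}$ domains $\tau^1,\dots,\tau^m$. Let $\tau^i_\eta\subset Y$ be translates of $\eta\tau^i$, at distance greater than $c_0$ from one another and from $\partial Y$. For a bounded domain $\Omega\subset\R^d$, put
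\[
T_\eta=\bigcup_{i=1}^m\overline{\tau^i_\eta},\qquad Y_\eta=Y\setminus T_\eta,\qquad
\Omega_{\eta,\e}=\Omega\setminus\bigcup_{z\in\Z^d}\e(z+T_\eta).
\]
Each $\partial\tau^i$ is taken to be connected, or equivalently, $Y_\eta$ is connected. This is stated in \cite{SZ23} and is tacit in \cite{SZ25}, where the first cell eigenfunction is positive throughout $Y_\eta$.

Let $H^1_{0,\per}(Y_\eta)$ be the space of periodic $H^1$ functions vanishing on the holes. Let $\overline\lambda_\eta$ be the first eigenvalue of $-\Delta$ on this space, and let $\phi_\eta$ be its positive eigenfunction with $\int_{Y_\eta}\phi_\eta^2=1$. The homogenized matrix is the symmetric matrix given by
\begin{equation}\label{def.A}
\xi\cdot\overline A_\eta\xi=\inf\Big\{\int_{Y_\eta}\phi_\eta^2|\xi+\nabla h|^2:\ h\text{ smooth and periodic}\Big\}.
\end{equation}
The usual formula in terms of correctors is \eqref{eq.A} below. We write $\mu^1_\eta\le\mu^2_\eta\le\cdots$ for the Dirichlet eigenvalues of $\cL_\eta=-\nabla\cdot(\overline A_\eta\nabla)$ in $\Omega$, and $\rho^1_\eta,\rho^2_\eta,\dots$ for corresponding orthonormal eigenfunctions.

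For $\eta=1$, Vanninathan \cite{V81} proved that $\lambda^k_{\eta,\e}-\e^{-2}\overline\lambda_\eta\to\mu^k_\eta$ as $\e\to0$. Ole\u{\i}nik, Shamaev and Yosifian \cite{OSY92} obtained the rate $O(\e)$, with a constant depending on spectral gaps. Shen and Zhuge \cite[Theorem 1.1]{SZ25} removed this dependence and treated every $\eta$. Our purpose is to give a simpler proof of their theorem, in the following slightly more general form.

\begin{theorem}\label{thm.main}
Let $\Omega$ be a bounded $C^3$ domain, and suppose that $\Omega_{\eta,\e}$ contains a ball of radius $c_1\e\eta$. Then $c|\xi|^2\le\xi\cdot\overline A_\eta\xi\le|\xi|^2$ for all $\xi\in\R^d$, and for every $k\ge1$,
\begin{equation}\label{est.main}
|\lambda^k_{\eta,\e}-\e^{-2}\overline\lambda_\eta-\mu^k_\eta|\le Ck^\alpha\e\eta^{\frac{d-2}{2}}.
\end{equation}
Here $\alpha$ depends only on $d$, and $c,C>0$ depend only on $d$, $c_0$, $c_1$, $\Omega$ and the $\tau^i$.
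\end{theorem}

Two comments relate this statement to \cite{SZ25}.
\begin{itemize}
\item[(1)] The geometric assumption \textbf{A} of \cite{SZ25} implies our hypothesis. It requires each hole either to stay $c_0\e\eta$ away from $\partial\Omega$, or to be crossed by $\partial\Omega$ so that the parts of $\Omega$ inside and outside the hole are uniformly Lipschitz domains at scale $\e\eta$. If all holes are of the first kind, the layer of width $c_0\e\eta$ along $\partial\Omega$ contains the required ball. Otherwise the Lipschitz domain adjacent to a hole of the second kind contains one.
\item[(2)] Our hypothesis is automatic, with $c_1=c_0/2$, once $\e$ is small enough for $\Omega$ to contain a cell $\e(z+Y)$. Some condition is needed for larger $\e$, since $\Omega$ might lie inside a hole.
\end{itemize}
The second result of \cite{SZ25}, on eigenfunctions, is neither used nor reproved here.

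\subsection{Strategy of the proof}
In \cite{SZ25} the upper bound comes from the minimax principle, while the lower bound takes two stages. First, a rough rate is derived through an intermediate eigenvalue problem, using $L^\infty$ and Lipschitz estimates for a degenerate equation. Weyl's law then locates spectral gaps common to the three problems. Second, the rate is improved by a duality argument for boundary layers and by almost orthogonality of eigenfunctions. We replace both stages by a direct estimate of a quadratic form.

After factoring out $\phi_\eta(x/\e)$, the numbers $\lambda^k_{\eta,\e}-\e^{-2}\overline\lambda_\eta$ become the minimax values of a weighted Dirichlet form $a$ relative to a weighted $L^2$ form $b$. Let $X$ be the span of the homogenized eigenfunctions with eigenvalue at most a fixed multiple of $\mu^k_\eta$. Let $Rv$ be the first-order approximation built on $v\in X$, and let $W$ be the space of functions $b$-orthogonal to $X$. Put $\sigma=\eta^{(d-2)/2}$. For small $\e$, the form $q=a-\mu^k_\eta b$ has three properties.
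\begin{itemize}
\item[(a)] On $RX$, it agrees with its homogenized counterpart up to $O(\e\sigma)$.
\item[(b)] On $W$, it is at least $a/2$.
\item[(c)] The coupling between $RX$ and $W$ is $O(\e^{1/2}\sigma)$.
\end{itemize}
Property (a) gives the upper bound. For the lower bound we complete the square, and the coupling costs only $O(\e\sigma^2)$. Property (b) is a Poincar\'e-type inequality that needs no information about the spectrum of \eqref{eq.main}, which is why no preliminary stage is required.

Several ingredients are borrowed. The factorization is due to Vanninathan \cite{V81}. The trial functions, the upper bound argument and the lifting of $\phi_\eta$ to a harmonic function follow \cite{SZ25}. Extension into the holes goes back to \cite{RT75,CS79} and is used for this weight in \cite{SZ23,SZ25}. Lemma \ref{lem.R} is a residual estimate of a familiar type; compare \cite{Su13} and \cite[Lemmas 4.1 and 6.2]{SZ25}. That a residual enters eigenvalue bounds quadratically is the principle behind the Temple--Kato inequality \cite{K49} and Colin de Verdi\`ere's lemma on small eigenvalues \cite{CdV86}; see \cite{ALM26} for a recent use with one small hole. In those arguments a spectral gap is an input, and here (b) takes its place. Apart from textbook facts on Sobolev spaces, harmonic functions and constant coefficient operators, everything we use is proved below.

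\section{Preliminaries}

The constants $C,c$ depend only on the data listed in Theorem \ref{thm.main}. We drop the subscript $\eta$ from $\phi_\eta$, $\overline\lambda_\eta$, $\overline A_\eta$ and $\cL_\eta$, and keep the notation $\sigma=\eta^{(d-2)/2}\le1$. For a periodic function $G$, let $G_\e(x)=G(x/\e)$. The norm of $L^2(D)$ is $\|\cdot\|_D$, while $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(\Omega)$. We extend $\phi$ by zero in the holes, which makes it a continuous periodic function on $\R^d$. Any product with a factor $\phi$ is understood to vanish in the holes. Repeated indices are summed.

\subsection{The cell eigenvalue problem}

\begin{lemma}\label{lem.phi}
We have $\|\nabla\phi\|_Y^2=\overline\lambda\le C\sigma^2$, $\ 0\le\phi\le C$, and $\|\phi^2-1\|_Y\le C\sigma$.
\end{lemma}

\begin{proof}
The function $\min\{1,\dist(\cdot,T_\eta)/(c_0\eta)\}$ vanishes on $T_\eta$, equals $1$ on $\partial Y$, and is at least $1/2$ within distance $c_0/2$ of $\partial Y$. Its gradient is bounded by $C/\eta$ and supported in a set of measure at most $C\eta^d$. Its Rayleigh quotient is therefore at most $C\eta^{d-2}$, which bounds $\overline\lambda$.

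The function
\begin{equation}\label{def.H}
H(y,t)=\phi(y)\cosh(\overline\lambda^{1/2}t)
\end{equation}
is continuous, nonnegative, and harmonic where it is positive. Hence it is subharmonic in $\R^{d+1}$, and the mean value inequality gives $\phi\le C\|\phi\|_Y=C$. The last estimate is the Poincar\'e inequality for $\phi^2$, whose mean is $1$.
\end{proof}

\subsection{Weighted Sobolev spaces}
Testing the equation of $\phi$ with $\phi u^2$, we obtain
\begin{equation}\label{eq.ground}
\int|\nabla(\phi u)|^2=\overline\lambda\int\phi^2u^2+\int\phi^2|\nabla u|^2.
\end{equation}
Here either $u\in C_0^\infty(\R^d)$ and the integrals are over $\R^d$, or $u$ is smooth and periodic and they are over $Y$.

Let $V=\{u:\phi_\e u\in H^1_0(\Omega_{\eta,\e})\}$, with norm $\|\phi_\e u\|_{H^1}$, and set
\[
a(u,w)=\int_\Omega\phi_\e^2\nabla u\cdot\nabla w,\qquad b(u,w)=\int_\Omega\phi_\e^2uw,\qquad a(u)=a(u,u),\qquad b(u)=b(u,u).
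\]
Since $\phi_\e$ is smooth and positive in $\Omega_{\eta,\e}$, the space $C_0^\infty(\Omega_{\eta,\e})$ is dense in $V$. By rescaling \eqref{eq.ground} and using density, $\|\nabla(\phi_\e u)\|^2=\e^{-2}\overline\lambda\,b(u)+a(u)$ for $u\in V$. The minimax principle for \eqref{eq.main} thus becomes
\begin{equation}\label{eq.minimax}
\mu^k_{\eta,\e}:=\lambda^k_{\eta,\e}-\e^{-2}\overline\lambda
=\min_{\dim S=k}\ \max_{0\ne u\in S}\frac{a(u)}{b(u)}
=\max_{\operatorname{codim}Z\le k-1}\ \inf_{0\ne u\in Z}\frac{a(u)}{b(u)},
\end{equation}
where $S$ and $Z$ run over subspaces of $V$.

Let $V_{\per}$ be the Hilbert space of periodic functions $u$, locally $H^1$ outside the holes, with $\|\phi u\|_Y^2+\|\phi\nabla u\|_Y^2<\infty$. Smooth periodic functions are dense in it. Indeed, by truncation we may suppose that $u$ is bounded. Put $\zeta_t=\min\{1,(\phi/t-1)_+\}$. Since $\phi|\nabla\zeta_t|\le2|\nabla\phi|\mathbf 1_{\{t<\phi<2t\}}$, we have $u\zeta_t\to u$ in $V_{\per}$ as $t\to0$. Each $u\zeta_t$ vanishes near the holes and can be mollified. It then follows from \eqref{eq.ground} that $\phi u\in H^1_{0,\per}(Y_\eta)$ for every $u\in V_{\per}$.

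\subsection{Harmonic extension}
The next lemma contains all that we need about the degeneracy of the weight. The holes are enlarged to a size independent of $\eta$, and \eqref{eq.ground} makes it unnecessary to know how fast $\phi$ vanishes.

\begin{lemma}\label{lem.ext}
There is a linear map $u\mapsto u^*$ from $C^\infty(Y)$ to $H^1(Y)$ such that $u^*=u$ near $\partial Y$ and
\[
\|\nabla u^*\|_Y+\|\phi(u-u^*)\|_Y\le C\|\phi\nabla u\|_Y.
\]
\end{lemma}

\begin{proof}
Step 1: Enlarging the holes. Let $r>0$ be small. If every $\tau^i_\eta$ has diameter at most $r$, let $O_i\subset O_i'$ be the open balls of radii $2r$ and $3r$ about a point of $\tau^i_\eta$. Otherwise $\eta\ge cr$, and we let $O_i\subset O_i'$ be the open $r\eta$- and $2r\eta$-neighborhoods of $\tau^i_\eta$.

For small $r$, the sets $O_i'$ are disjoint and stay away from $\partial Y$, and both $\partial O_i$ and $O_i'\setminus\overline{O_i}$ are connected. Up to translation and dilation, $(O_i,O_i')$ is one of $m+1$ pairs of Lipschitz domains that do not depend on $\eta$. Put $O=\bigcup_iO_i$ and $U=Y\setminus O$. Then
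\[
|O\setminus T_\eta|\le Cr,\qquad \dist(U,T_\eta+\Z^d)\ge cr^2,
\]
with $C,c$ independent of $r$. Moreover, $U$ is connected, because a segment joining two of its points can be rerouted along the $\partial O_i$.

Step 2: Choice of $r$. For $w\in C_0^\infty(O)$, the function $\phi w$ vanishes outside $O\setminus T_\eta$. The H\"older and Sobolev inequalities and \eqref{eq.ground} give
\[
\|\phi w\|_O^2\le Cr^{2/d}\|\nabla(\phi w)\|_O^2=Cr^{2/d}\big(\overline\lambda\|\phi w\|_O^2+\|\phi\nabla w\|_O^2\big).
\]
Also $\int_U\phi^2\ge1-Cr$, since $\phi\le C$. As $\overline\lambda\le C$, we can fix $r$, independently of $\eta$, so that $\int_U\phi^2\ge1/2$ and
\begin{equation}\label{est.shell}
\|\phi w\|_O\le\|\phi\nabla w\|_O.
\end{equation}
By density, \eqref{est.shell} holds for all $w\in H^1_0(O)$.

The connected set $U$ is covered by a bounded number of balls of a fixed radius whose doubles miss the holes. Harnack's inequality for the function \eqref{def.H} gives $\max_U\phi\le C\min_U\phi$. Hence $\phi\ge c$ on $U$.

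Step 3: The extension. Let $u^*=u$ on $U$, and let $u^*$ be harmonic in each $O_i$ with boundary values $u$. We have
\[
\|\nabla u^*\|_{O_i}\le C\|\nabla u\|_{O_i'\setminus O_i}.
\]
To see this, subtract from $u$ its mean over $O_i'\setminus O_i$, and use the Poincar\'e inequality there, the trace theorem and Dirichlet's principle. The estimate is invariant under translation and dilation, so $C$ does not depend on $\eta$. Therefore $\|\nabla u^*\|_Y\le C\|\nabla u\|_U\le C\|\phi\nabla u\|_Y$. Finally, apply \eqref{est.shell} to $w=u-u^*$ and use $\phi\le C$.
\end{proof}

\subsection{Correctors and the homogenized operator}
Lemma \ref{lem.ext} and the Poincar\'e inequality for $u^*$ give $\inf_{t\in\R}\|\phi(u-t)\|_Y\le C\|\phi\nabla u\|_Y$ for smooth $u$. The infimum is attained at $t=\int_Y\phi^2u$. By density,
\begin{equation}\label{est.Poincare}
\|\phi u\|_Y\le C\|\phi\nabla u\|_Y\qquad\text{if }u\in V_{\per}\text{ and }\int_Y\phi^2u=0.
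\end{equation}
By the Lax--Milgram theorem, for $1\le j\le d$ there is a unique $\chi^j\in V_{\per}$ with $\int_Y\phi^2\chi^j=0$ and
\begin{equation}\label{eq.chi}
\int_Y\phi^2(e_j+\nabla\chi^j)\cdot\nabla h=0\qquad\text{for all }h\in V_{\per}.
\end{equation}
In particular, the periodic $L^2$ field $\phi^2(e_j+\nabla\chi^j)$ is divergence free in $\R^d$. The infimum in \eqref{def.A}, taken over $V_{\per}$, is attained at $h=\xi_j\chi^j$. So the entries of $\overline A$ are
\begin{equation}\label{eq.A}
\bar a_{ij}=\int_Y\phi^2(e_i+\nabla\chi^i)\cdot(e_j+\nabla\chi^j)=\delta_{ij}+\int_Y\phi^2\partial_i\chi^j,
\end{equation}
as in \cite{V81,SZ25}. We set
\[
g_{ij}=\phi\,(\delta_{ij}+\partial_i\chi^j-\bar a_{ij}),\qquad\text{so that}\qquad\int_Y\phi\,g_{ij}=0.
\]

\begin{lemma}\label{lem.chi}
We have $c|\xi|^2\le\xi\cdot\overline A\xi\le|\xi|^2$ and $\|\phi\chi\|_Y+\|\phi\nabla\chi\|_Y+\|g\|_Y\le C\sigma$.
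\end{lemma}

\begin{proof}
Taking $h=0$ in \eqref{def.A} gives the upper bound for $\overline A$. For the lower bound, let $h$ be smooth and periodic and put $u=\xi\cdot y+h$. Since $u^*=u$ near $\partial Y$, we have $\int_Y\nabla u^*=\xi$. Thus $|\xi|\le\|\nabla u^*\|_Y\le C\|\phi(\xi+\nabla h)\|_Y$.

The identity $\int_Y\phi^2\partial_jh=-2\int_Y\phi h\,\partial_j\phi$ extends by density to $h\in V_{\per}$. Taking $h=\chi^j$ here and in \eqref{eq.chi}, for fixed $j$, we get
\[
\|\phi\nabla\chi^j\|_Y^2=2\int_Y\phi\chi^j\partial_j\phi\le C\sigma\|\phi\chi^j\|_Y\le C\sigma\|\phi\nabla\chi^j\|_Y,
\]
by Lemma \ref{lem.phi} and \eqref{est.Poincare}. This bounds $\phi\nabla\chi$ and $\phi\chi$. The bound for $g$ follows, because $|\bar a_{ij}-\delta_{ij}|\le\|\phi\partial_i\chi^j\|_Y$ by \eqref{eq.A}.
\end{proof}

\section{First-order approximation}

We now construct maps in both directions between $V$ and functions on $\Omega$. Let
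\[
\Omega(\e)=\{x\in\Omega:\dist(x,\partial\Omega)<\e\},\qquad\theta(x)=\min\{1,\dist(x,\partial\Omega)/\e\}.
\]
The sets $\Omega$ and $\Omega(\e)$ meet at most $C\e^{-d}$ and $C\e^{1-d}$ cells $\e(z+Y)$, respectively. Hence, for periodic $G\in L^2(Y)$,
\begin{equation}\label{est.count}
\|G_\e\|+\e^{-1/2}\|G_\e\|_{\Omega(\e)}\le C\|G\|_Y.
\end{equation}
If in addition $\int_YG=0$, then
\begin{equation}\label{est.osc}
|(G_\e,F)|\le C\e\|G\|_Y\|\nabla F\|\qquad\text{for all }F\in H^1_0(\Omega).
\end{equation}
For this, extend $F$ by zero, subtract its mean on each cell, and apply the Poincar\'e and Cauchy--Schwarz inequalities.

\begin{lemma}\label{lem.E}
There is a linear map $E:V\to H^1_0(\Omega)$ such that
\[
\|\nabla Eu\|+\e^{-1}\|\phi_\e(u-Eu)\|\le Ca(u)^{1/2}.
\]
In particular, $b(u)\le Ca(u)$ for $u\in V$.
\end{lemma}

\begin{proof}
By density, we may take $u\in C_0^\infty(\Omega_{\eta,\e})$, extended by zero to $\R^d$. Applying Lemma \ref{lem.ext} in every cell, we obtain $u^*\in H^1(\R^d)$ with
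\[
\|\nabla u^*\|_{\R^d}+\e^{-1}\|\phi_\e(u-u^*)\|_{\R^d}\le Ca(u)^{1/2}.
\]
The function $u^*$ vanishes on every cell disjoint from $\Omega$. Each point of $\partial\Omega$ lies within $C\e$ of such a cell: for small $\e$ this follows from the exterior ball condition, and otherwise from the boundedness of $\Omega$. We can thus cover $\Omega(\e)$ by cubes of side $C\e$, with bounded overlap, each containing a cell where $u^*=0$. The Poincar\'e inequality on these cubes gives
\[
\|u^*\|_{\Omega(\e)}\le C\e\|\nabla u^*\|_{\R^d}.
\]
Since $\theta=1$ outside $\Omega(\e)$ and $|\nabla\theta|\le\e^{-1}$, the function $Eu=\theta u^*$ satisfies the stated estimate. The last assertion follows from $\phi\le C$ and $\|Eu\|\le C\|\nabla Eu\|$.
\end{proof}

For $v\in H^1_0(\Omega)\cap W^{3,2d}(\Omega)\subset C^2(\overline\Omega)$, define
\[
Rv=v+\e\,\theta\,\chi^j_\e\,\partial_jv.
\]
Then $Rv\in V$. Indeed, $\phi_\e Rv$ is a sum of products $G_\e f$, where $G\in H^1_{0,\per}(Y_\eta)$ and $f$ is a Lipschitz function vanishing on $\partial\Omega$. Approximating $G$ by smooth periodic functions that vanish near the holes shows that $G_\e f\in H^1_0(\Omega_{\eta,\e})$.

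\begin{lemma}\label{lem.R}
Let $v$ be as above and $M=\|v\|_{W^{3,2d}(\Omega)}$. Then
\begin{align}
\|\phi_\e(Rv-v)\|&\le CM\e\sigma,\label{est.R1}\\
a(Rv)^{1/2}+\e^{-1/2}\|\phi_\e\nabla Rv\|_{\Omega(\e)}&\le CM,\label{est.R2}
\end{align}
and for every $u\in V$,
\begin{equation}\label{est.R3}
|a(Rv,u)-b(\cL v,u)|\le CM\sigma\big(\e\,a(u)^{1/2}+\e^{1/2}\|\phi_\e\nabla u\|_{\Omega(\e)}\big).
\end{equation}
\end{lemma}

\begin{proof}
We have $\nabla Rv=(e_j+\nabla\chi^j)_\e\,\partial_jv+B_1+B_2$, where
\[
B_1=\big((\theta-1)(\nabla\chi^j)_\e+\e\chi^j_\e\nabla\theta\big)\partial_jv,\qquad B_2=\e\,\theta\,\chi^j_\e\,\nabla\partial_jv.
\]
The term $B_1$ vanishes outside $\Omega(\e)$. Since $\|v\|_{C^2(\overline\Omega)}\le CM$, Lemma \ref{lem.chi} and \eqref{est.count} give \eqref{est.R1}, \eqref{est.R2}, and
\[
\|\phi_\e B_1\|\le CM\e^{1/2}\sigma,\qquad\|\phi_\e B_2\|\le CM\e\sigma.
\]
So the contributions of $B_1$ and $B_2$ to $a(Rv,u)$ are bounded by the right side of \eqref{est.R3}.

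For the main term, we may assume that $u\in C_0^\infty(\Omega_{\eta,\e})$. As $\phi^2(e_j+\nabla\chi^j)$ is divergence free,
\begin{align*}
\int_\Omega\phi_\e^2(e_j+\nabla\chi^j)_\e\cdot\nabla u\ \partial_jv
&=-\int_\Omega\phi_\e^2(\delta_{ij}+\partial_i\chi^j)_\e\,u\,\partial_{ij}v\\
&=b(\cL v,u)-\int_\Omega(\phi g_{ij})_\e\,u\,\partial_{ij}v.
\end{align*}
In the last integral, write $u=(u-Eu)+Eu$. By \eqref{est.count} and Lemmas \ref{lem.chi} and \ref{lem.E}, the first part is at most
\[
CM\|g_\e\|\,\|\phi_\e(u-Eu)\|\le CM\e\sigma\,a(u)^{1/2}.
\]
For the second part, apply \eqref{est.osc} with $G=\phi g_{ij}$ and $F=(Eu)\,\partial_{ij}v$. Here $\|G\|_Y\le C\sigma$ and
\[
\|\nabla F\|\le\|\nabla^2v\|_{L^\infty}\|\nabla Eu\|+\|\nabla^3v\|_{L^d}\|Eu\|_{L^{2d/(d-2)}}\le CMa(u)^{1/2}.
\]
This gives the same bound, and \eqref{est.R3} follows.
\end{proof}

\section{Convergence of eigenvalues}

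Fix $k\ge1$ and write $\mu=\mu^k_\eta$. Since $\overline A\le I$ and $\Omega$ contains a cube, $\mu\le Ck^{2/d}$. We denote by $C_k$ any constant of the form $Ck^\alpha$ with $\alpha=\alpha(d)$, and by $O_k(t)$ any quantity bounded in absolute value by $C_kt$.

\subsection{High and low modes}
For $\Lambda>0$, let
\[
X=\operatorname{span}\{\rho^j_\eta:\mu^j_\eta\le\Lambda\},\qquad W=\{w\in V:b(w,f)=0\text{ for all }f\in X\}.
\]

\begin{lemma}\label{lem.high}
There is a constant $K\ge1$, independent of $\Lambda$, $k$, $\e$ and $\eta$, such that
\[
b(w)\le K(\e^2+\Lambda^{-1})\,a(w)\qquad\text{for all }w\in W.
\]
\end{lemma}

\begin{proof}
Let $f$ be the $L^2(\Omega)$ projection of $Ew$ onto $X$. Expanding $Ew$ in the basis $\{\rho^j_\eta\}$ and using $\overline A\le I$, we get $\|Ew-f\|\le\Lambda^{-1/2}\|\nabla Ew\|$. Since $b(w,f)=0$, Lemma \ref{lem.E} gives
\[
b(w)=b(w,w-Ew)+b(w,Ew-f)\le C(\e+\Lambda^{-1/2})\,b(w)^{1/2}a(w)^{1/2}.\qedhere
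\]
\end{proof}

From now on, $\Lambda=4K\mu$.

\begin{lemma}\label{lem.low}
Let $v,f\in X$ with $\|v\|=\|f\|=1$, and let $w\in W$. Then
\begin{gather}
b(Rv,f)=(v,f)+O_k(\e\sigma),\qquad b(Rv)=1+O_k(\e\sigma),\label{est.mass}\\
a(Rv)=(\cL v,v)+O_k(\e\sigma),\label{est.energy}\\
|a(Rv,w)|+|b(Rv,w)|\le C_k\e^{1/2}\sigma\,a(w)^{1/2}.\label{est.coupling}
\end{gather}
\end{lemma}

\begin{proof}
We use the classical regularity theory in the $C^3$ domain $\Omega$; see \cite{ADN59} and \cite[Chapter 9]{GT}. If $2\le p<\infty$, $\ell\in\{0,1\}$, $h\in H^1_0(\Omega)$ and $\cL h\in W^{\ell,p}(\Omega)$, then $h\in W^{\ell+2,p}(\Omega)$ and
\[
\|h\|_{W^{\ell+2,p}}\le C_p\big(\|\cL h\|_{W^{\ell,p}}+\|h\|_{L^p}\big).
\]
The constant depends on $\overline A$ only through its ellipticity bounds. Now $\cL$ maps $X$ into itself, with $L^2$ norm at most $\Lambda$. Alternating this estimate with the Sobolev embedding a number $n=n(d)$ of times, we obtain
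\[
\|v\|_{W^{3,2d}(\Omega)}\le C(1+\Lambda)^n\le C_k.
\]
The same holds for $f$, and Lemma \ref{lem.R} applies with $M\le C_k$.

By Lemma \ref{lem.phi} and \eqref{est.osc}, with $G=\phi^2-1$ and $F=vf$, we have $b(v,f)=(v,f)+O_k(\e\sigma)$. Together with \eqref{est.R1}, this gives \eqref{est.mass}.

Next take $u=Rv$ in \eqref{est.R3}. The layer term gains a second factor $\e^{1/2}$ from \eqref{est.R2}, so $a(Rv)=b(\cL v,Rv)+O_k(\e\sigma)$. As $\cL v\in X$, \eqref{est.energy} follows from \eqref{est.mass}.

Finally, $b(\cL v,w)=b(v,w)=0$ by the definition of $W$. Thus \eqref{est.coupling} follows from \eqref{est.R3}, \eqref{est.R1} and $b(w)\le Ca(w)$.
\end{proof}

Choose $\e_k\in(0,1]$, with $\e_k^{-1}\le C_k$, so small that $\e_k^2\le\Lambda^{-1}$ and the errors in \eqref{est.mass} are at most $1/2$ whenever $\e\sigma\le\e_k$.

\subsection{Upper bound}

\begin{proposition}\label{prop.upper}
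We have $\mu^k_{\eta,\e}\le\mu+C_k\e\sigma$.
\end{proposition}

\begin{proof}
Suppose first that $\e\sigma\le\e_k$. By \eqref{est.mass}, $R$ is injective on $X$. For a unit vector $v$ in the span of $\rho^1_\eta,\dots,\rho^k_\eta$, we have $(\cL v,v)\le\mu$. Hence $a(Rv)/b(Rv)\le\mu+C_k\e\sigma$ by \eqref{est.mass} and \eqref{est.energy}, and the first formula in \eqref{eq.minimax} gives the claim.

If $\e\sigma>\e_k$, then $\e\eta\ge(\e\sigma)^2>\e_k^2$. Comparison with the ball contained in $\Omega_{\eta,\e}$ gives
\[
\mu^k_{\eta,\e}\le\lambda^k_{\eta,\e}\le Ck^{2/d}(\e\eta)^{-2}\le Ck^{2/d}\e_k^{-5}\,\e\sigma.\qedhere
\]
\end{proof}

\subsection{Lower bound}

\begin{proposition}\label{prop.lower}
We have $\mu^k_{\eta,\e}\ge\mu-C_k\e\sigma$.
\end{proposition}

\begin{proof}
Since $\Omega_{\eta,\e}\subset\Omega$ and $\overline A\le I$, the minimax principle gives $\lambda^k_{\eta,\e}\ge\mu$. So if $\e>\e_k$, Lemma \ref{lem.phi} yields
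\[
\mu^k_{\eta,\e}\ge\mu-C\e^{-2}\sigma^2\ge\mu-C\e_k^{-3}\,\e\sigma.
\]

Now let $\e\le\e_k$. By Lemma \ref{lem.high} and the choices of $\Lambda$ and $\e_k$,
\begin{equation}\label{est.coercive}
\mu\,b(w)\le\tfrac12a(w)\qquad\text{for all }w\in W.
\end{equation}
Let $N=\dim X\ge k$ and $X'=\operatorname{span}\{\rho^k_\eta,\dots,\rho^N_\eta\}$. We will use the subspace $Z=RX'+W$ in \eqref{eq.minimax}.

Consider $u=Rv+w$ with $v\in X'$ and $w\in W$. By \eqref{est.mass} and $\phi\le C$,
\[
\tfrac12\|v\|^2\le b(Rv,v)=b(u,v)\le C\,b(u)^{1/2}\|v\|.
\]
Hence $\|v\|^2\le Cb(u)$. In particular, $u=0$ forces $v=0$, so $RX'$ has dimension $N-k+1$ and meets $W$ only at $0$. Since $W$ has codimension at most $N$, the codimension of $Z$ is at most $k-1$.

Let $q=a-\mu b$, and note that $(\cL v,v)\ge\mu\|v\|^2$. By Lemma \ref{lem.low} and \eqref{est.coercive},
\begin{align*}
q(u,u)&=q(Rv,Rv)+2q(Rv,w)+q(w,w)\\
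&\ge-C_k\e\sigma\|v\|^2-C_k\e^{1/2}\sigma\|v\|\,a(w)^{1/2}+\tfrac12a(w)\\
&\ge-C_k(\e\sigma+\e\sigma^2)\|v\|^2\\
&\ge-C_k\e\sigma\,b(u).
\end{align*}
Thus $a(u)\ge(\mu-C_k\e\sigma)\,b(u)$ on $Z$, and the second formula in \eqref{eq.minimax} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
The ellipticity of $\overline A_\eta$ is part of Lemma \ref{lem.chi}. Since $\mu^k_{\eta,\e}=\lambda^k_{\eta,\e}-\e^{-2}\overline\lambda_\eta$, Propositions \ref{prop.upper} and \ref{prop.lower} give \eqref{est.main}.
\end{proof}

\end{document}
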